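# On the return to equilibrium of an axisymmetric floating structure in fully nonlinear shallow water

Claude

*Autonomous unpublished manuscript*

**Abstract.** In this paper we study the decay test for an axisymmetric floating structure when the shallow water equations are kept nonlinear both under the body and around it. Since the radiated waves break, we work with entropy solutions of bounded variation. First we prove that such a solution exists for all times if the data are small, with no compatibility condition. Then we show that the body and the fluid return to equilibrium at an algebraic rate, and that the whole initial energy is dissipated in bores. Finally we find the tail of the motion: after averaging in time, the displacement of a body of radius $R$, released at height $\delta_0$ in water of depth $h_0$, behaves like $-R^2\delta_0/(2gh_0t^2)$. The proof couples a weighted Glimm functional with an $L^1$ estimate for the linear wave-structure system.

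## 1. Introduction

A floating body that is lifted from its position of rest and released in still water oscillates, radiates waves and settles down. This experiment is known as the return to equilibrium problem, or decay test, and it is usually interpreted through the linear equation of Cummins [11]. For a nonlinear model one asks whether the motion is defined for all times, whether the body does come back to rest, and what is left of the linear prediction.

John [17] studied the linear shallow water problem in one horizontal dimension. Lannes [19] treated its nonlinear version, where the displacement obeys a closed ordinary differential equation. In two horizontal dimensions, Bocchi [6] proved local well-posedness for smooth axisymmetric data. In [7] he observed that the data of the decay test violate the compatibility conditions of that theorem. He therefore linearized the equations outside the body and solved globally the resulting integro-differential equation, whose kernel decays like $t^{-2}$. Later, Iguchi and Lannes [16] obtained local well-posedness without symmetry for a fixed obstacle. Beck and Lannes [5] and Beck, Contentin and Martaud [4] considered Boussinesq models, with nonlinear results on finite time intervals and decay results for the linearized equations. To our knowledge, no global result has been published in two horizontal dimensions with nonlinear exterior waves.

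There are two obstacles. First, small radial waves break in finite time (see Alinhac [1] for the whole plane), so weak solutions are needed. Second, the available theories of weak solutions do not apply. For balance laws coupled with an ordinary differential equation, BV solutions are known locally in time [8]. The global BV results of Liu [20] and of Amadori, Gosse and Guerra [2] need a source that is small and integrable in space, whereas ours behaves like $1/r$. For radial gas dynamics outside a ball, global solutions are known in the isothermal case [21] or by compensated compactness [10, 22]. The latter method does not provide the boundary trace that drives the body.

The aim of this paper is to solve the fully nonlinear problem of [7] for small displacements. We construct a global BV entropy solution and prove that it converges to equilibrium and loses all its energy in bores. We also prove that, in the sense of time averages,
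$$\delta_G(t)\sim-\frac{R^2\,\delta_0}{2gh_0\,t^2}\qquad(t\to\infty),\tag{1.1}$$
where $\delta_G$ is the vertical displacement. This is the tail suggested by the low frequency expansion of the linear Cummins equation. It survives although the far field is not described by the linear equations.

### 1.1 Outline of the paper

In Section 2 we write the equations and state the results. In Section 3 we prove an $L^1$ estimate for the linear system, which bounds the velocity by a small multiple of the variation of the incoming waves. In Section 4 we correct the velocity so that the geometric source no longer couples the two wave families at leading order. Front tracking then bounds the variation by the velocity, and the two estimates together give global existence. In Section 5 we prove the decay of the solution. In Section 6 we prove the decay of the energy and the law (1.1). Appendix A contains the estimates on Bessel functions.

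## 2. The nonlinear model

### 2.1 Equations and entropy solutions

As in [6, 7], the body has vertical walls and moves vertically. We measure $r$ in units of $R$, heights in units of $h_0$ and time in units of $R/\sqrt{gh_0}$. Let $h=1+\zeta$ be the fluid height, $q=hu$ the discharge, $U=(\zeta,q)$, and $\delta$ the displacement. We set $B=\zeta+u^2/2$ and underline traces at $r=1$. The model of [7, Section 2] reads
$$\partial_t\zeta+\partial_rq+\frac qr=0,\qquad \partial_tq+\partial_r\Big(qu+\frac{h^2}2\Big)+\frac{qu}r=0\qquad(r>1),\tag{2.1}$$
$$\underline q=-\tfrac12\dot\delta,\qquad \mu(\delta)\ddot\delta+\tfrac12\mu'(\delta)\dot\delta^2+\delta=\underline B,\tag{2.2}$$
with initial data $(U,\delta,\dot\delta)(0)=(U_0,\delta_0,\delta_1)$. Here $\mu=(m+m_a)h_0/(\pi\rho R^4)$ accounts for the mass and the added mass. An integration by parts shows that the coefficient $\beta$ of [7] equals $-m_a'/2$. We only use that $\mu$ is smooth near $0$ and that $\mu_0=\mu(0)>0$, so the bottom of the body need not be flat. The decay test is the case $U_0=0$, $\delta_1=0$.

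The total energy and the conserved volume are
$$E=\int_1^\infty e\,r\,dr+\frac{\mu\dot\delta^2+\delta^2}4,\quad e=\frac{hu^2+\zeta^2}2,\qquad \mathcal V=\int_1^\infty\zeta\,r\,dr+\frac\delta2 .$$

**Definition 2.1.** An *entropy solution* is a pair $(U,\delta)$ attaining the initial data, with $\inf h>0$ and, locally in time, $U\in L^\infty_tBV_r\cap \mathrm{Lip}_tL^1_r$ and $\delta\in W^{2,\infty}$. We require (2.1) in the sense of distributions, (2.2) for almost every $t$, and
$$\mathcal D:=-\partial_t(re)-\partial_r(rqB)\ge0 .$$

We write $|Df|$ for the variation measure of $f(t,\cdot)$. Integrals in $r$ are over $(1,\infty)$ unless indicated. The Riemann invariants and the characteristic speeds are
$$z=u-2(\sqrt h-1),\quad w=u+2(\sqrt h-1),\qquad \lambda_1=-1+\frac{3z+w}4,\quad\lambda_2=1+\frac{z+3w}4 .$$
We use the following classical facts, valid near the state of rest [9, 12, 15].

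* The strength $\sigma$ of a 1-wave is the jump of $z$, and that of a 2-wave is the jump of $w$ (right minus left). A rarefaction has $\sigma>0$ and preserves the other invariant. A shock has $\sigma<0$, the other invariant jumps by $\sigma^3$ times a smooth function, and the speed is the mean of the two characteristic speeds up to $O(\sigma^2)$.
* When two waves $\sigma,\sigma'$ interact, the outgoing strength in each family is the sum of the incoming strengths in that family, up to
$$O\big(|\sigma\sigma'|(|\sigma|+|\sigma'|)\big).\tag{2.3}$$
* An entropy solution obeys the chain rule away from its jump set, which consists of shocks. At a shock, any smooth entropy is produced at a rate $O(|\sigma|^3)$, and energy is lost at a rate comparable to $|\sigma|^3$.

In particular, with $[U]$ the jump of $U$,
$$\partial_tu+\partial_rB=\Sigma,\qquad r|\Sigma|\le C\mathcal D,\qquad|\Sigma|\le C|[U]|^2\,|DU|\,dt .\tag{2.4}$$
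By (2.2), $E$ is nonincreasing and its decrease is the mass of $\mathcal D$. The energy balance inside the radius $r$ gives
$$\int_0^T rqB\,dt\le E(0)\quad\text{for a.e. }r.\tag{2.5}$$

### 2.2 Main results

We fix
$$\kappa=10^{-4},\qquad a=\tfrac12-\kappa,\qquad b=2a,\qquad b'=\tfrac12+\kappa,\qquad\gamma=\tfrac{11}{20},$$
and we set
$$\Lambda_\theta(t)=\int r^{\theta-2}|u|\,dr+|\underline u|+|\dot\delta|+|\ddot\delta| .$$

**Theorem 2.2.** *Let $L>1$. There are $\varepsilon_0,C>0$, depending only on $L$ and $\mu$, with the following property. If $U_0$ is supported in $[1,L]$ and*
$$\varepsilon:=\mathrm{TV}(U_0)+|\delta_0|+|\delta_1|\le\varepsilon_0,$$
*then (2.1)–(2.2) has a global entropy solution. It vanishes for $r>L+2t$ and satisfies*
$$\sup_{t\ge0}\int\big(r^a|DU|+r^b|Dz|\big)\le C\varepsilon,\tag{2.6}$$
$$\int_0^\infty\Big(\int\big(r^{a-1}|DU|+r^{b-1}|Dz|\big)+\Lambda_b\Big)dt\le C\varepsilon.\tag{2.7}$$

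**Theorem 2.3.** *If $\varepsilon_0$ is small enough, the solution constructed in Theorem 2.2 has the following properties.*

1. $|\delta(t)|+|\dot\delta(t)|+\|U(t)\|_{L^\infty}\le C(1+t)^{-11/20}$.
2. $E(t)\le C(1+t)^{-1/20}$.
3. *For every $\varphi\in C_c^\infty(0,\infty)$, as $T\to\infty$,*
$$T\int_0^\infty\varphi\Big(\frac tT\Big)\delta(t)\,dt=-\mathcal V\int_0^\infty\frac{\varphi(s)}{s^2}\,ds+O(T^{-1/20}).$$

**Remark 2.4.** In the decay test $\mathcal V=\delta_0/2$, and part 3 is the meaning of (1.1). It implies $\limsup t^2|\delta(t)|\ge|\delta_0|/2$. If $\delta_0\neq0$, conservation of $\mathcal V$ keeps $E$ positive, so by part 2 there are bores at arbitrarily large times.

**Remark 2.5.** We prove neither uniqueness nor a pointwise version of (1.1). The exponents in parts 1 and 2 are not expected to be optimal. Landau's N-wave picture [18], studied in three dimensions in [14], suggests $E\approx t^{-1/4}$.

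## 3. An $L^1$ estimate for the linear equations

In this section $\|\cdot\|$ is the total mass of a function or measure of $t\in\mathbb R$.

**Proposition 3.1.** *Let $\frac12<\theta<1$. Let $(\zeta,q)\in BV(\mathbb R\times(1,\infty))$ and $d,\xi\in BV(\mathbb R)$ have bounded support and satisfy*
$$\partial_t\zeta+\partial_rq+q/r=f_1,\qquad\partial_tq+\partial_r\zeta=f_2,$$
$$\underline q=-\xi/2,\qquad\dot d-\xi=f_3,\qquad\mu_0\dot\xi+d-\underline\zeta=f_4 .$$
*Set*
$$Y=\iint\big(r^{\theta-1}|\partial_r(\zeta-q)|+r^{\theta-2}|q|\big),\qquad F=\iint r^{\theta-1}(|f_1|+|f_2|)+\|f_3\|+\|f_4\|.$$
*Then for every $N\ge1$, with $C$ independent of $N$,*
$$\iint r^{\theta-2}|q|+\|\xi\|+\|\dot\xi\|\le CN^{1/2-\theta}\,Y+C_NF.\tag{3.1}$$

*Proof.* **Step 1: reciprocity.** We take the Fourier transform in time, with $s=i\omega$. As in the Haskind relations of ship hydrodynamics, we test against the outgoing wave. With $K_0,K_1$ the modified Bessel functions, put
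$$\mathcal I(r)=r\big(K_1(sr)\hat\zeta-K_0(sr)\hat q\big).$$
Since $K_0'=-K_1$ and $(xK_1)'=-xK_0$,
$$\partial_r\mathcal I=r\big(K_1(sr)\hat f_2-K_0(sr)\hat f_1\big).\tag{3.2}$$
Let $\mathcal K(s)=(1+\mu_0s^2)K_1(s)+\frac s2K_0(s)$ and $\hat J=\mathcal I(1)/\mathcal K$. The boundary conditions give
$$\hat J=\hat d-\frac{K_1(\mu_0s\hat f_3+\hat f_4)+\frac12K_0\hat f_3}{\mathcal K},$$
$$\hat\xi=s\hat J-\frac{K_1}{\mathcal K}(\hat f_3-s\hat f_4),\qquad\hat{\underline\zeta}=(1+\mu_0s^2)\hat J+\frac{K_0}{2\mathcal K}(\hat f_3-s\hat f_4).$$
By Lemma A.1, $J$ is a finite measure and
$$\|\xi-\dot J\|+\|\dot\xi-\ddot J\|+\|\underline\zeta-J-\mu_0\ddot J\|\le CF.\tag{3.3}$$

**Step 2: the boundary values.** Let $(P_\ell)_{\ell=1,2,4,\dots}$ be a smooth partition of unity in frequency, with $P_1$ supported in $|\omega|\ge\frac12$ and $P_\ell$ in $\frac1{2\ell}\le|\omega|\le\frac2\ell$ for $\ell\ge2$. Put $n_\ell=\sum_{k\le2}\|P_\ell\partial_t^kJ\|$.

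We integrate (3.2) from $1$ to a radius $r\ge\ell$, where we write $\mathcal I=rK_1(\hat\zeta-\hat q)+r(K_1-K_0)\hat q$. Lemma A.1 gives, for a.e. such $r$,
$$n_\ell\le C(r\ell)^{1/2}\Big(\|\partial_t(\zeta-q)(\cdot,r)\|+\frac{\|q(\cdot,r)\|}r\Big)+C\iint_{r'\le r}\max\Big(1,\frac{r'}\ell\Big)^{1/2}(|f_1|+|f_2|).$$
The equations give $|\partial_t(\zeta-q)|\le|\partial_r(\zeta-q)|+|q|/r+|f_1|+|f_2|$. We multiply by $\ell^{\theta-1}$, average over $r\in[N\ell,2N\ell]$ and sum over $\ell$. Since $\ell^{\theta-1}(r\ell)^{1/2}/r=(\ell/r)^{\theta-1/2}r^{\theta-1}$ and $\theta<1$, we obtain
$$\sum_\ell\ell^{\theta-1}n_\ell\le CN^{1/2-\theta}Y+C_NF.\tag{3.4}$$
By Bernstein's inequality, $\|\dot J\|+\|\ddot J\|\le C\sum\ell^{-1}n_\ell$. With (3.3), this bounds $\|\xi\|+\|\dot\xi\|$.

**Step 3: the exterior domain.** We regard the system as an evolution in $r$:
$$(\partial_r\pm\partial_t)(q\pm\zeta)=-\frac{(q+\zeta)+(q-\zeta)}{2r}+f_1\pm f_2 .$$
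The diagonal terms compensate the off-diagonal ones. Hence $\|q+\zeta\|+\|q-\zeta\|$ at the radius $r$ is at most its value at $r=1$ plus $2\iint_{r'\le r}(|f_1|+|f_2|)$.

Let $(\zeta^\ell,q^\ell)$ be the solution without sources that equals $(P_\ell(J+\mu_0\ddot J),0)$ at $r=1$. Then $\|\zeta^\ell\|+\|q^\ell\|\le Cn_\ell$. From $\partial_r(rq^\ell)=-r\partial_t\zeta^\ell$ and Bernstein's inequality we get $\|q^\ell(\cdot,r)\|\le C\min(1,r/\ell)\,n_\ell$, so that
$$\int r^{\theta-2}\|q^\ell\|\,dr\le C\ell^{\theta-1}n_\ell .$$
The remainder $U-\sum U^\ell$ carries the sources, and by (3.3) its boundary data have mass at most $C(F+\|\xi\|)$. Its contribution to $\iint r^{\theta-2}|q|$ is therefore at most $C(F+\|\xi\|)$. We conclude by (3.4). ∎

## 4. Global existence

### 4.1 A corrected velocity

In (2.1) a wave of strength $\sigma$ emits waves of the other family at the rate $|\sigma|/2r$, which is not integrable. Guided by the classical substitution $\phi\mapsto r^{1/2}\phi$ for the velocity potential, we set $y=u+p$, where
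$$\partial_rp=\frac q{2r}=\frac{h(y-p)}{2r},\qquad p=0\text{ for large }r.\tag{4.1}$$
For smooth solutions, (2.1) becomes
$$\begin{aligned}\partial_th+\partial_r(hy)-p\,\partial_rh&=S_1:=\frac{q(h-2)}{2r},\\ \partial_ty+y\partial_ry+\partial_rh-p\,\partial_ry&=S_2:=I-\frac{h^2-1}{4r},\end{aligned}\qquad I=\int_r^\infty\frac{h^2-1+4qu}{4s^2}\,ds,$$
and $\partial_tp=P:=S_2-qu/2r$. The left-hand side is the plane shallow water system for $(h,y)$, carried by the current $-p$. The source $S=(S_1,S_2)$ is a function of $(h,y;r,p,I)$ with two properties.

* **(S1)** In the Riemann coordinates $(\tilde z,\tilde w)=(z+p,w+p)$ of $(h,y)$, the source is $S_2\mp S_1/\sqrt h$. Its differential at fixed $(r,p,I)$ is $\frac1{2r}\mathrm{diag}(1,-1)+O(|U|/r)$.
* **(S2)** Its derivative in $r$ through $(r,p,I)$, at fixed $(h,y)$, is $O(|u|/r^2)$. For $S_2$ this derivative equals $-qu/r^2$.

Moreover $\partial_ru+hu/2r=\partial_ry$. Hence, as long as $\int|\zeta|\,dr/r\le1$,
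$$|u(r)|\le Cr^{-1/2}\Big(|\underline u|+\int_1^rs^{1/2}|Dy|\Big).\tag{4.2}$$

### 4.2 The approximate solutions

We combine front tracking [9] with fractional steps [13]. Let $\tau>0$ and $t_n=n\tau$. The unknowns are a piecewise constant pair $(h,y)$ and three numbers $\delta,\xi,\bar p$. The last two approximate $\dot\delta$ and $\underline p$. We start from an approximation of the initial $(h,y)$ that has no larger variation and equals $(1,0)$ for $r>L$. We let $p^0$ solve (4.1) and set $(\delta,\xi,\bar p)=(\delta_0,\delta_1,p^0(1))$.

**Transport step, on $(t_n,t_{n+1})$.** At time $t_n$ we solve all the Riemann problems of the plane system for $(h,y)$. At the wall we use a 2-wave to enforce
$$h(y-\bar p)=-\xi/2.\tag{4.3}$$
Rarefactions are split into fronts of strength at most $\tau$. A front at $x$ moves with its plane speed minus $p^n(x)$. The plane speed of a rarefaction front is the characteristic speed of its right state.

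Collisions are resolved by the Riemann solver, with no further splitting. A 1-front that reaches the wall is reflected, according to (4.3), into a 2-front of nearly the same strength. By arbitrarily small changes of the speeds we ensure that collisions are binary, that they avoid the wall and the times $t_n$, and that no front reaches a point of the grid $1+\tau\mathbb N$ at a time $t_n$. Two rarefaction fronts of the same family never meet. During this step $u=y-p^n$.

**Source step, at $t_{n+1}$.** From the state at $t_{n+1}-$ we compute $p^{n+1}$ by (4.1), and then $u=y-p^{n+1}$, $I$, $P$ and the acceleration $\mathsf a$ given by (2.2). We call $\Lambda_\theta^{n+1}$ the value of $\Lambda_\theta$ obtained with $\xi,\mathsf a$ in place of $\dot\delta,\ddot\delta$. We add $\tau S$ to $(h,y)$, evaluating $(r,p,I)$ at the right end of each grid cell. We add $\tau(\xi,\mathsf a,\underline P)$ to $(\delta,\xi,\bar p)$.

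Fix $T$ and a small $M\ge\varepsilon$. We run the scheme up to time $T$, but we stop at the first $t_n$ such that
$$\sum_{k\le n}\tau\Lambda_b^k+|p^n(1)-\bar p|>M.\tag{4.4}$$
Constants $C$ do not depend on $M,T,\tau$. We write $o(1)$ for quantities that vanish with $\tau$, uniformly on bounded time intervals.

### 4.3 A weighted Glimm functional

To a front $\alpha$ of family $i$, position $x_\alpha$ and strength $\sigma_\alpha$ we assign, for $t_n<t<t_{n+1}$, the weighted strength
$$m_\alpha=A_i(x_\alpha)\,e^{c_i(t-t_n)/x_\alpha}|\sigma_\alpha|,\qquad A_1=4r^b,\quad A_2=r^a,\quad c_1=\frac{1+\kappa}2,\quad c_2=\frac{\kappa-1}2.\tag{4.5}$$
We set
$$\mathcal W=\sum m_\alpha,\qquad\mathcal G=\sum\frac{m_\alpha}{x_\alpha},\qquad Q=\sum_{\text{approaching}}m_\alpha m_\beta .$$
As in [15], a pair is approaching if it is a 2-front to the left of a 1-front, or two fronts of one family of which at least one is a shock.

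**Lemma 4.1.** *If $M$ and then $\tau$ are small enough, the scheme is well defined until it is stopped, $|U|+|p^n|\le CMr^{-a}$, and*
$$\mathcal W(t)+\int_0^t\mathcal G+\sum_{\rm collisions}m_\alpha m_\beta+\sum_{\rm reflections}m_\alpha\le C\varepsilon+C\sum_{t_n\le t}\tau\Lambda_b^n+o(1)\le CM.\tag{4.6}$$
*Moreover $\int_0^t\max_\alpha\sigma_\alpha^+=o(1)$.*

*Proof.* We assume inductively that $\mathcal W\le C_1M$. The constants in the estimate of the functional below do not depend on $C_1$ as long as $C_1M$ is small, so the induction closes.

Summing jumps from infinity gives $|\zeta|+|y|\le C\mathcal Wr^{-a}$. Until (4.4) occurs, $|\delta|+|\xi|\le2M$, and $|\underline u|\le CM$ by (4.3). Then (4.2) gives the bound on $u$, hence on $p^n$. All speeds are thus $\mp1+O(M)$. The source step does not enlarge the support, which stays in $r\le L+2t$.

We follow $\Upsilon=\mathcal W+C_0Q$, with $C_0$ a large constant.

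*Free motion.* Since $a\le\frac12-\kappa$ and $b\ge\frac12+\kappa$, (4.5) gives $\dot m_\alpha\le-\frac\kappa4m_\alpha/x_\alpha$. So $\dot\Upsilon\le-\frac\kappa4\mathcal G$.

*Collisions.* By (2.3) and $b=2a$, the weighted interaction error is at most $Cm_\alpha m_\beta$. Then $Q$ decreases by at least $(1-C\mathcal W)m_\alpha m_\beta$, and $\Upsilon$ by at least $m_\alpha m_\beta$.

*Reflections.* Since $A_1(1)=4A_2(1)$, the weighted strength is at least halved, and $\Upsilon$ decreases by at least $m_\alpha/4$.

*Source step.* By (S1), a front of family $i$ at $x$ becomes a wave of strength $\sigma(1-(-1)^i\tau/2x)$, up to errors in both families of size
$$C\tau|\sigma|\big(|U|/x+\tau\big).\tag{4.7}$$
Here $|U|$ is the larger one-sided value. At the same moment the exponential in (4.5) is reset to $1$. Up to these errors, $m_\alpha$ is therefore multiplied by $1-\kappa\tau/2x$. Since $|U|A_1\le CMA_2$, the weighted errors add up to $CM\tau\mathcal G+C_T\tau^2$, and the first term is absorbed.

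By (S2) and the bound on the variation, the waves created at the grid points have total weighted strength at most $C\tau\int r^{b-2}|u|\,dr+C_T\tau^2$. At the wall, $h$, $y-\bar p$ and $\xi$ change by $\tau S_1$, $\tau qu/2$ and $\tau\mathsf a$, up to $O(\tau^2)$. The new 2-wave there has strength at most $C\tau(|\underline u|+|\mathsf a|)+C\tau^2$. Splitting rarefactions does not change $\Upsilon$. Altogether $\Upsilon$ increases by at most $C\tau\Lambda_b^{n+1}+C_T\tau^2$. This proves (4.6).

Next, each transport step contains finitely many events, by an argument close to that of [3]. Suppose they accumulate at a time $t^*$. The number of fronts does not increase during the step, so it is eventually constant. Label the fronts by their order, the wall having label $0$, and take a maximal block of consecutive labels in which neighbours meet infinitely often. All its members have the same limit at $t^*$. Its rightmost member eventually has only collisions from the left, so it becomes and remains a 2-front. Likewise its leftmost member is eventually a 1-front, or is the wall. These two move apart, which is a contradiction.

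Finally, during a step the strength of a rarefaction front is at most $C_T\tau+C\sum m_\alpha m_\beta$, the sum being over the collisions of that step. Multiplying by $\tau$ and summing over the steps gives the last claim. ∎

### 4.4 Passage to the limit

**Lemma 4.2.** *Let $\tau\to0$ and let the final times converge to $T^*$. A subsequence converges to an entropy solution on $[0,T^*]$. It satisfies (2.6)–(2.7) on this interval, with $M$ in place of $\varepsilon$. Moreover $\sum\tau\Lambda_\theta^n\to\int\Lambda_\theta\,dt$ on every subinterval, and $p^n(1)-\bar p\to0$ uniformly.*

*Proof.* The pairs $(h,y)$ are bounded in BV and Lipschitz in time with values in $L^1$, up to $C_T\tau$. By Helly's theorem a subsequence converges in $L^\infty_tL^1_r$. By (4.1), $|p^{n+1}-p^n|\le C_T\tau$, and $p^n$ converges uniformly to a Lipschitz solution $p$ of (4.1). We may assume that $\delta,\xi,\bar p$ converge uniformly too.

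Let $(\eta,\psi)$ be the density and flux of mass, momentum or energy, as functions of $(h,u)$, so that $\psi_u=h\eta_h+u\eta_u$. We compute $\partial_t\eta+\partial_r\psi$ on the approximations.

* By Galilean invariance, shock fronts conserve mass and momentum and dissipate energy, up to $o(1)$.
* Rarefaction fronts contribute $O(\sigma^2)$ each, hence $o(1)$ in total by Lemma 4.1.
* Between the fronts we get $-\psi_u\partial_rp^n$.
* At $t_{n+1}$, $(h,u)$ jumps by $(\tau S_1,\tau S_2-p^{n+1}+p^n)$, and $(p^{n+1}-p^n)/\tau$ converges weakly-$*$ to $\partial_tp$.

Since $S_1=h\partial_rp-q/r$ and $S_2=u\partial_rp+P$, the limit satisfies
$$\partial_t\eta+\partial_r\psi\le-\eta_h\,q/r+\eta_u\,\mathcal E,\qquad\mathcal E=P-\partial_tp,$$
with equality for mass and momentum. Now $\partial_r\partial_tp=\partial_tq/2r$, while by definition
$$\partial_rP=-\frac1{2r}\Big(\partial_r\big(qu+\tfrac12h^2\big)+\frac{qu}r\Big).$$
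The momentum equation thus gives $\partial_r\mathcal E=-h\mathcal E/2r$. As $\mathcal E=0$ for large $r$, we get $\mathcal E=0$. This proves (2.1) and $\mathcal D\ge0$.

By the bound on reflections in (4.6), the traces at $r=1$ have uniformly bounded variation on $[0,T^*]$. We may thus assume that they converge almost everywhere. Using test functions that do not vanish at $r=1$, we see that their limit has the same mass and momentum fluxes as the trace of the limit. The flux is injective near rest, so the two coincide. The Riemann sums therefore converge. In particular the limit of $\bar p$ has derivative $\underline P=\partial_t\underline p$, so it equals $\underline p$, and (2.2) follows.

By lower semicontinuity, (4.6) gives the required bounds for $D\tilde w$ and $D\tilde z$. Here the cubic jumps of $\tilde z$ at 2-shocks are controlled by $r^b|\sigma|^3\le C|\sigma|$. To pass to $w$ and $z$ we must add $\partial_rp=q/2r$. In (2.7) this term is bounded by $\Lambda_b$. In (2.6) it is bounded by the energy inequality, since $b<1$:
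$$\int r^{b-1}|U|\,dr+|\delta|+|\dot\delta|\le CE^{1/2}\le C\varepsilon.\qquad∎\tag{4.8}$$

*Proof of Theorem 2.2.* We apply Proposition 3.1, with $\theta=b$, to $\mathbf 1_{[0,T^*]}(t)\,(\zeta,q,\delta,\dot\delta)$. By (4.8), the jumps at $t=0$ and $t=T^*$ contribute at most $C\varepsilon$ to $F$. The other sources are
$$f_2=-\partial_r\big(qu+\tfrac12\zeta^2\big)-\frac{qu}r,\qquad f_4=(\mu_0-\mu)\ddot\delta-\tfrac12\mu'\dot\delta^2+\tfrac12\underline u^2.\tag{4.9}$$
Since $|U|\le CMr^{-a}$ and $b-a=a$, they contribute at most $CM^2$. Moreover $q-\zeta-z$ vanishes to second order at $U=0$, so $Y\le CM$. Hence
$$\int_0^{T^*}\Lambda_b\,dt\le CN^{1/2-b}M+C_N(M^2+\varepsilon).$$
We choose $N$ large, then $M=C_*\varepsilon$ with $C_*$ large, and then $\varepsilon_0$ small, so that the right-hand side is at most $M/2$.

The left-hand side of (4.4) varies by at most $C_T\tau$ per step. If the scheme stopped before $T$ along a sequence $\tau\to0$, Lemma 4.2 would give $\int_0^{T^*}\Lambda_b=M$, which is impossible. So the scheme reaches any given $T$ when $\tau$ is small, and a diagonal subsequence converges to a global solution. ∎

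From now on we work with this solution and this subsequence. By (2.6), $|U|\le C\varepsilon r^{-a}$ and $|z|\le C\varepsilon r^{-b}$.

## 5. Return to equilibrium

### 5.1 Space-time estimates

We shall use the trace inequality
$$|\underline f|\le\int_1^2|f|\,dr+|Df|((1,2)).\tag{5.1}$$

**Lemma 5.1.** *For $T\ge2$ and $1\le\ell\le T$,*
$$\int_0^\infty\!\!\int r^{-4\kappa}|U|^2\le C,\qquad\int_0^T\Big(\int r^{-1/2}|U|\,dr+|\delta|\Big)dt\le CT^{2/5+5\kappa},\tag{5.2}$$
$$\int_{T/2}^T\!\int r^{-1/2}|z|\le C+C\ell^{-3/2}T^{1+5\kappa}+C\ell\int_{T/2}^T\Big(\int r^{-1/2}|D(q-\zeta)|+\Lambda_{b'}\Big)dt.\tag{5.3}$$

*Proof.* Since $4qB=w^2-z^2+O(|U|^3)$, we have $w^2\le8qB+4z^2$. The term $qB$ is handled by (2.5). For the other term,
$$\int r^{-4\kappa}z^2\,dr\le C\int r^{1-4\kappa}|D(z^2)|\le C\int r^{b-1}|Dz|,$$
which is integrable in time. This proves the first bound. By (5.1), $\underline\zeta^2$ is integrable as well.

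We extend the solution under the body by $\zeta=\delta$, $q=-r\dot\delta/2$, and set $\mathbf q=q\,x/|x|$ and $V=(\zeta,\mathbf q)$ on $\mathbb R^2$. Then
$$\partial_t\zeta+\operatorname{div}\mathbf q=0,\qquad\partial_t\mathbf q+\nabla\zeta=-\operatorname{div}\mathbb T+\mathbf F,\qquad\mathbb T=\mathbf 1_{r>1}\Big(\frac{\mathbf q\otimes\mathbf q}h+\frac{\zeta^2}2\mathrm{Id}\Big).$$
The measure $\mathbf F(t)$ is supported in $r\le1$. By (2.2), $|\underline\zeta-\delta|\le C(|\dot\delta|+|\ddot\delta|)$. The mass of $\mathbf F(t)$ is thus at most $C(|\dot\delta|+|\ddot\delta|+\underline\zeta^2)$, which is integrable.

Radial solutions of the free system satisfy the local smoothing estimate
$$\sup_r\ r\int_{\mathbb R}|V|^2dt\le C\|V(0)\|_{L^2}^2 .$$
This follows from their Fourier–Bessel representation, Plancherel's theorem in $t$, and the boundedness of $x(J_0(x)^2+J_1(x)^2)$.

Let $\phi_\ell$ be a radial mollifier at scale $\ell$ and $V_\ell=\phi_\ell*V$. The convolution of $|\nabla\phi_\ell|$ with the uniform probability on a circle of radius $r$ has $L^1$ norm at most $C\ell^{-1}$ and $L^\infty$ norm at most $C\ell^{-2}r^{-1}$. Hence
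$$\|\phi_\ell*\operatorname{div}\mathbb T\|_{L^2}\le C\ell^{-3/2}\int r^{1/2}|U|^2dr .$$
The data and $\mathbf F$ contribute $C\ell^{-1}$. Duhamel's formula and the first bound give $(r\int_0^T|V_\ell|^2dt)^{1/2}\le C\ell^{-3/2}T^{1/2+4\kappa}$. By the Cauchy–Schwarz inequality,
$$\int_0^T\!\!\int_1^{L+2T}r^{-1/2}|V_\ell|\le C\ell^{-3/2}T^{1+5\kappa}.\tag{5.4}$$

The averages of $|x|^{-3/2}$ over discs are bounded by a multiple of its value at the centre. Therefore, for every BV function $f$,
$$\int_{\mathbb R^2}|x|^{-3/2}|f-\phi_\ell*f|\le C\ell\int_{\mathbb R^2}|x|^{-3/2}|\nabla f|.\tag{5.5}$$
For $f=V$, the integral of the right-hand side over $[0,T]$ is at most $C\ell T^\kappa$, by (2.7). We add (5.4) and take $\ell=T^{2/5}$. This gives the second bound for $U$, and the bound for $\delta$ follows from (2.2) and (5.1).

For (5.3) we apply (5.5) to the scalar $f=q-\zeta$, which equals $z+O(|U|^2)$ for $r>1$. Since $\big|\frac x{|x|}-\frac{x'}{|x'|}\big|\le2\frac{|x-x'|}{|x'|}$, we have
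$$|\phi_\ell*f|\le2|V_\ell|+C\ell\,\phi_\ell*(|q|/|x|).$$
The first term is covered by (5.4), and the second contributes at most $C\ell\Lambda_{b'}$ at each time. The quadratic term is covered by (5.2). ∎

### 5.2 Decay of the outgoing wave

The next lemma is a rough form of the one-sided estimate of Oleinik, whose version for systems can be found in [9, Chapter 10].

**Lemma 5.2.** *For $r\ge t/4$ we have $|U|\le C(1+t)^{-5/8+\kappa}$. The approximate solutions satisfy the same bound up to $o(1)$.*

*Proof.* It suffices to consider the approximations at a large time $T$. They satisfy $|\tilde z|+|p^n|\le Cr^{-b}+o(1)$, by (4.6) and because $|p|\le C/r$ by the energy bound.

Let $t_*=T-T^{7/8}$ and consider the zone $t_*\le t\le T$, $r\ge T/16+2(t-t_*)$. Fronts can leave this zone but cannot enter it. We order its 2-fronts from left to right and set
$$\Psi(t)=\max_{\alpha\le\beta}\Big(\tfrac34(t-t_*)\sum_{\alpha\le\nu\le\beta}\sigma_\nu-(x_\beta-x_\alpha)\Big)^+ .$$
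Then $\Psi(t_*)=0$. If $\Psi>0$, a maximizing pair consists of rarefaction fronts, since removing a shock at either end would increase the expression. For such a pair,
$$\dot x_\beta-\dot x_\alpha=\tfrac34\sum_{\alpha<\nu\le\beta}\sigma_\nu+O(T^{-b})+o(1).$$
So $\dot\Psi\le\max\sigma_\alpha^++CT^{-b}+o(1)$ between events.

Merging fronts and splitting rarefactions do not increase $\Psi$. Creating or changing a strength by some amount increases $\Psi$ by at most $T^{7/8}$ times this amount. By (4.6), the total amount in the zone is at most $CT^{-2a}$ for the collisions and $CT^{7/8}T^{-1-a}+o(1)$ for the source steps. Hence $\Psi(T)\le CT^{7/8}T^{-5/8+\kappa}+o(1)$. For $T/8\le r<r'$ this gives
$$w(T,r')-w(T,r)\le CT^{-7/8}(r'-r)+CT^{-5/8+\kappa}+o(1).$$

Suppose that $H=|w(T,r_0)|$, with $r_0\ge T/4$, exceeds a large multiple of $T^{-5/8+\kappa}$. Then $|w|\ge H/2$ on an interval of length $cHT^{7/8}$ on one side of $r_0$. The energy bound gives $T^{15/8}H^3\le C+o(1)$, that is $H\le CT^{-5/8}$. Since $|z|\le CT^{-b}+o(1)$, the lemma follows. ∎

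### 5.3 Weights in time

**Proposition 5.3.** *If $\varepsilon_0$ is small enough, then*
$$\int_0^\infty(1+t)^\gamma\Big(\int r^{b'-1}|D(q-\zeta)|+\Lambda_{b'}\Big)dt\le C,\tag{5.6}$$
$$\int_{r<t/4}r^a|D(h,y)|\le C(1+t)^{-\gamma}.\tag{5.7}$$

*Proof.* We repeat the proof of Lemma 4.1 on the same approximations, with the weights
$$A_1'=4r^{b'}(1+t+2r)^\gamma,\qquad A_2'=r^a\big(1+(t-2r)^+\big)^\gamma$$
in (4.5) and the functional $\Upsilon'=\mathcal W'+C_0'(1+t)^{-\gamma}Q'$. We already know that $(1+t)^{-\gamma}\mathcal W'\le C\mathcal W\le C\varepsilon$.

The new factors do not increase along the corresponding fronts, and $A_1'\ge4A_2'$. Free motion and reflections are therefore treated as before. In $r\le t/4$ the weights are comparable to $(1+t)^\gamma r^{b'}$ and $(1+t)^\gamma r^a$. Since $b'\le2a$, collisions and the errors (4.7) are absorbed there as before.

In $r\ge t/4$ we have $r\approx1+t$, and two terms are not absorbed.

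* By (2.3), a collision increases $\Upsilon'$ by at most $C(1+t)^{\gamma+b'-3a}m_\alpha m_\beta\le Cm_\alpha m_\beta$. The sum of these terms is bounded by (4.6).
* By (4.7) and Lemma 5.2, the 1-waves emitted by 2-fronts in one source step weigh at most $C\tau(1+t)^{-\nu}+\tau\,o(1)$, where
$$\nu=1+a+\tfrac58-\kappa-\gamma-b'>1.07 .$$
Their sum is bounded too.

Hence the increases of $\Upsilon'$ add up to at most
$$C+C\sum\tau(1+t_n)^\gamma\Lambda^n_{b'}+o(1),\tag{5.8}$$
while $\dot\Upsilon'\le-\frac\kappa4\mathcal G'$ between events.

Let $\chi$ be a smooth nonincreasing function, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$, and let $\varpi=\mathbf 1_{t>0}\,\chi(t/T)(1+t)^\gamma$. We multiply $\Upsilon'$ by $\chi(t/T)$ and pass to the limit as in Lemma 4.2. The cubic jumps of $\tilde z$ in $r\ge t/4$ give an integrable term $C(1+t)^{\gamma+b'-1-3a}$. We obtain
$$X:=\int\varpi\Big(\int_{r<t/4}r^{a-1}|DU|+\int r^{b'-1}|Dz|+\Lambda_{b'}\Big)dt\le C+C\int\varpi\Lambda_{b'}\,dt.\tag{5.9}$$

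We now apply Proposition 3.1, with $\theta=b'$, to $\varpi\,(\zeta,q,\delta,\dot\delta)$. Splitting at $r=t/4$ and using Lemma 5.2 and (2.6), we find
$$\iint\varpi\,r^{b'-1}|U|\,|DU|\le C\varepsilon X+C\int_0^\infty(1+t)^{-\nu}dt .$$
So $Y\le CX+C$, and the terms (4.9) contribute at most $C\varepsilon X+C$ to $F$. For $t>0$ we have $|\dot\varpi|\le C(1+t)^{\gamma-1}$. By (5.2) and (2.7), the terms containing $\dot\varpi$ contribute at most
$$C+C\sum_{j\ge0}2^{j(\gamma-1+2/5+6\kappa)}<\infty .$$
Together with (5.9), this gives $X\le(CN^{-\kappa}+C_N\varepsilon)X+C_N$. We fix $N$ large and then $\varepsilon_0$ small. Since $X$ is finite, $X$ and $Y$ are bounded independently of $T$, which proves (5.6). Then (5.8) bounds $\mathcal W'$, and (5.7) follows. ∎

*Proof of Theorem 2.3, part 1.* By (5.6), $\dot\delta$ tends to $0$ and $\delta$ has a limit, both at the rate $t^{-\gamma}$. This limit is $0$ by (5.2).

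For $r<t/4$ we estimate $u$ by (4.2) and (5.7). We estimate $\zeta$ by (5.7) and its mean over $[t/8,t/4]$, which is at most $CE(t)^{1/2}/t$. For large $t$ we get
$$|U|\le Cr^{-a}t^{-\gamma}+CE(t)^{1/2}t^{-1},\qquad|[U]|\le Cr^{-a}t^{-\gamma}\qquad(r<t/4).\tag{5.10}$$
Lemma 5.2 covers $r\ge t/4$. ∎

## 6. Long time behaviour

### 6.1 Dissipation of the energy

*Proof of Theorem 2.3, part 2.* By (5.6), the last term in (5.3) is at most $C\ell T^{-\gamma}$. We take $\ell=T^{0.62}$ and sum over dyadic intervals:
$$\int_0^T\!\!\int r^{-1/2}|z|\le CT^{0.07+5\kappa}.\tag{6.1}$$

We now bound $w$ by an inequality of Kruzhkov type. Away from the jump set, $\partial_tw+\lambda_2\partial_rw=-\sqrt h\,u/r$. There we have
$$\partial_t|w|+\partial_r\big(|w|(1+\tfrac38w)\big)\le\frac{|z|-|w|}{2r}+C\frac{|U|^2}r+Cr^{-b}|DU| .$$
The same inequality holds on the jump set. Indeed, at a 1-shock $[w]=O(|\sigma|^3)$, and $\sigma^2\le Cr^{-b}$. At a 2-shock $w_->w_+$, and the speed differs by $O(r^{-b})$ from the Burgers speed $1+\frac38(w_-+w_+)$, for which the left-hand side is nonpositive.

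We multiply by $r^{1/2}$, which cancels the term $-|w|/2r$, and integrate. The flux at the wall is at most $C(|\underline z|+|\underline u|)$. By (5.1), (5.2), (6.1) and (2.7), and because $\frac12-b=a-1+3\kappa$,
$$\sup_{t\le T}\int r^{1/2}|w|\,dr\le CT^{0.07+5\kappa}.$$
With (6.1), this gives $\int_{T/2}^T\int r^{1/2}|U|\le CT^{1.07+5\kappa}$. By Lemma 5.2 and (5.10), $r^{1/2}|U|\le CT^{-1/8+\kappa}$ on this time interval. Since $E$ is nonincreasing,
$$\tfrac T2E(T)\le\int_{T/2}^TE\,dt\le CT^{0.945+6\kappa}+CT^{1-2\gamma}\le CT^{19/20}.\qquad∎$$

### 6.2 The tail of the solid motion

*Proof of Theorem 2.3, part 3.* Let $\varphi_T(t)=\varphi(t/T)$ and
$$\Theta(t,r)=\int_r^\infty\frac{\varphi_T(t+s)}{\sqrt{s^2-r^2}}\,ds .$$
We write subscripts for its derivatives. It is a function of $(t/T,r/T)$, it vanishes for $t+r\ge CT$, and it solves $(r\Theta_r)_r=r\Theta_{tt}$. Moreover
$$r\Theta_r=\int_r^\infty\frac{s\,\varphi_T'(t+s)}{\sqrt{s^2-r^2}}\,ds\longrightarrow-\varphi_T(t)\quad\text{as }r\to0 .$$
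It follows that
$$r|\Theta_r|\le C,\qquad r\big(|\Theta_{tt}|+|\Theta_{tr}|\big)\le\frac CT,\qquad|\underline\Theta_{tt}|+|\underline\Theta_r+\varphi_T|\le\frac{C\log T}{T^2}.\tag{6.2}$$
Take $c>0$ small. For $t\le cT$ and $r\le L+2t$, the singularity of the integrand lies away from the support of $\varphi_T$, so $\Theta$ is a smooth function of $(t/T,r^2/T^2)$. In this region
$$|\Theta_{tt}|+|\Theta_{tr}|+\frac{|\Theta_r|}r\le\frac C{T^2},\qquad\Theta_t(0,r)=\frac1T\int_0^\infty\frac{\varphi(s)}{s^2}ds+O(T^{-3}).\tag{6.3}$$

The mass equation and (2.4) give
$$\partial_t(r\zeta\Theta_t-ru\Theta_r)+\partial_r(rq\Theta_t-rB\Theta_r)=\mathcal R:=r\zeta u\,\Theta_{tr}-\tfrac12ru^2\Theta_{tt}-r\Theta_r\Sigma.\tag{6.4}$$
We claim that $\iint|\mathcal R|\le CT^{-21/20}$.

* For $t\le cT$, (6.3), (2.4) and part 2 bound the integral by $CT^{-2}\big(\int_0^TE\,dt+\int_0^T(1+t)|dE|\big)\le CT^{-21/20}$.
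* For $cT\le t\le CT$, (5.10) and the energy give $\int|U|^2dr\le C(t^{-2\gamma+2\kappa}+E(t)/t)$. By (6.2), the quadratic terms contribute at most $CT^{-21/20}$.
* On the same interval, the mass of $\Sigma$ in $r\ge t/4$ is at most $CE(cT)/T$. Its mass in $r<t/4$ is at most $CT^{-2\gamma}$, by (2.4), (5.10) and (2.7).

This proves the claim. We integrate (6.4) over $t>0$, $r>1$, and use
$$\int\underline q\,\underline\Theta_t\,dt=\tfrac12\delta_0\,\Theta_t(0,1)+\tfrac12\int\delta\,\underline\Theta_{tt}\,dt .$$
Since $|\delta|+|\underline B|\le C(1+t)^{-\gamma}$, (6.2) and (6.3) give
$$\int\varphi_T\,\underline B\,dt=-\frac{\mathcal V}T\int_0^\infty\frac{\varphi(s)}{s^2}\,ds+O(T^{-21/20}).$$
Finally, (2.2) reads $\underline B=\delta+\frac d{dt}(\mu\dot\delta)-\frac12\mu'\dot\delta^2$. By (5.6) and part 1, the integrals of the last two terms against $\varphi_T$ are $O(T^{-1-\gamma})$ and $O(T^{-2\gamma})$. Since $2\gamma=11/10$, the proof is complete. ∎

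## Appendix A. Bessel functions

We denote by $|\mathsf m|_*$ the total mass of the measure whose Fourier transform is $\mathsf m$, and by $\chi_\ell$ the symbol of $P_\ell$.

**Lemma A.1.** *The function $\mathcal K$ has no zero on $i\mathbb R\setminus\{0\}$. The norm $|s^kK_1/\mathcal K|_*$ is finite for $k=0,1,2$, and $|s^kK_0/\mathcal K|_*$ is finite for $k=0,1$. For $k=0,1,2$ and $r\ge1$, the symbols $\mathsf m_j=s^krK_j(sr)/\mathcal K(s)$, $j=0,1$, satisfy*
$$|\chi_\ell\mathsf m_j|_*\le C\max(1,r/\ell)^{1/2}.$$
*If $r\ge\ell$, they also satisfy*
$$|\chi_\ell s^{-1}\mathsf m_1|_*\le C(r\ell)^{1/2},\qquad|\chi_\ell(\mathsf m_1-\mathsf m_0)|_*\le C(\ell/r)^{1/2}.$$

*Proof.* On the imaginary axis, $K_0$ and $K_1$ are multiples of Hankel functions. Their Wronskian gives $\operatorname{Re}\big(K_0(i\omega)\overline{K_1(i\omega)}\big)=\pi/(2|\omega|)$. Thus $|\operatorname{Im}(\mathcal K\overline{K_1})|=\pi/4$, and $\mathcal K\ne0$.

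For imaginary $x$ we have [23, Chapter 10]
$$e^xK_j(x)=\sqrt{\frac\pi{2x}}\Big(1+O\Big(\frac1{|x|}\Big)\Big)\qquad(x\to\infty),$$
$$K_0(x)=O(|\log|x||),\qquad K_1(x)=\frac1x+O(|x\log|x||)\qquad(x\to0).$$
These expansions may be differentiated with $x\partial_x$. They give $s\mathcal K(s)=1+O(|s|)$ at $0$ and $e^s\mathcal K(s)=\mu_0s^2\sqrt{\pi/2s}\,(1+O(1/|s|))$ at infinity.

A symbol supported in a dyadic shell satisfies $|\mathsf m|_*\le C\sup(|\mathsf m|+|\omega\,\partial_\omega\mathsf m|)$, by the Cauchy–Schwarz inequality and Plancherel's theorem. The symbols $s^kK_j/\mathcal K$ in the statement tend to constants at $0$ and at infinity, at a power rate. Subtracting these constants with smooth cut-offs and summing over the shells proves the first assertion on norms.

For $\mathsf m_j$ we remove the factor $e^{-s(r-1)}$, which is a translation in time. If $\ell\ge2$, then $1/\mathcal K$ has size $\ell^{-1}$ on the support of $\chi_\ell$, and $K_j(sr)$ has size at most $C\max(\ell/r,(\ell/r)^{1/2})$. For $r\ge\ell$, the difference $(K_1-K_0)(sr)$ has size at most $C(\ell/r)^{3/2}$. This gives the three bounds.

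If $\ell=1$, the symbols are $\mu_0^{-1}r^{1/2}s^{k-2}(1+O(1/|s|))$, uniformly in $r$, and their difference is $O(r^{-1/2}|s|^{k-3})$. We subtract the constant term when $k=2$ and sum over the shells. ∎

## References

[1] S. Alinhac, Temps de vie des solutions régulières des équations d'Euler compressibles axisymétriques en dimension deux, *Invent. Math.* 111 (1993).

[2] D. Amadori, L. Gosse and G. Guerra, Global BV entropy solutions and uniqueness for hyperbolic systems of balance laws, *Arch. Ration. Mech. Anal.* 162 (2002).

[3] P. Baiti and H. K. Jenssen, On the front-tracking algorithm, *J. Math. Anal. Appl.* 217 (1998).

[4] G. Beck, E. Contentin and L. Martaud, Freely floating cylinder on a 3D fluid governed by the Boussinesq equations in the axisymmetric without swirl case, arXiv:2601.03133.

[5] G. Beck and D. Lannes, Freely floating objects on a fluid governed by the Boussinesq equations, arXiv:2102.06947.

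[6] E. Bocchi, Floating structures in shallow water: local well-posedness in the axisymmetric case, *SIAM J. Math. Anal.* 52 (2020).

[7] E. Bocchi, On the return to equilibrium problem for axisymmetric floating structures in shallow water, *Nonlinearity* 33 (2020); arXiv:1901.04023.

[8] R. Borsche, R. M. Colombo and M. Garavello, Mixed systems: ODEs – balance laws, *J. Differential Equations* 252 (2012).

[9] A. Bressan, *Hyperbolic Systems of Conservation Laws*, Oxford University Press, 2000.

[10] G.-Q. Chen and J. Glimm, Global solutions to the compressible Euler equations with geometrical structure, *Comm. Math. Phys.* 180 (1996).

[11] W. E. Cummins, The impulse response function and ship motions, *Schiffstechnik* 9 (1962).

[12] C. M. Dafermos, *Hyperbolic Conservation Laws in Continuum Physics*, 4th ed., Springer, 2016.

[13] C. M. Dafermos and L. Hsiao, Hyperbolic systems of balance laws with inhomogeneity and dissipation, *Indiana Univ. Math. J.* 31 (1982).

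[14] D. Ginsberg and I. Rodnianski, The stability of irrotational shocks and the Landau law of decay, arXiv:2403.13568.

[15] J. Glimm, Solutions in the large for nonlinear hyperbolic systems of equations, *Comm. Pure Appl. Math.* 18 (1965).

[16] T. Iguchi and D. Lannes, The 2D nonlinear shallow water equations with a partially immersed obstacle, arXiv:2306.15285.

[17] F. John, On the motion of floating bodies I, *Comm. Pure Appl. Math.* 2 (1949).

[18] L. D. Landau, On shock waves at large distances from the place of their origin, *J. Phys. USSR* 9 (1945).

[19] D. Lannes, On the dynamics of floating structures, *Ann. PDE* 3 (2017).

[20] T.-P. Liu, Quasilinear hyperbolic systems, *Comm. Math. Phys.* 68 (1979).

[21] T. Makino, K. Mizohata and S. Ukai, The global weak solutions of compressible Euler equation with spherical symmetry, *Japan J. Indust. Appl. Math.* 9 (1992).

[22] N. Tsuge, Global $L^\infty$ solutions of the compressible Euler equations with spherical symmetry, *J. Math. Kyoto Univ.* 46 (2006).

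[23] *NIST Digital Library of Mathematical Functions*, https://dlmf.nist.gov.
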